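# A short proof of the Esnault–Wan divisibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the Esnault–Wan theorem on the divisibility of Frobenius eigenvalues from the Ax–Katz point count and textbook étale cohomology. We do not assume the Esnault–Katz theorem or any theorem on generic hyperplane sections. Their place is taken by one vanishing lemma, proved one coordinate at a time from the cohomology of the affine line. The same argument gives the affine case, the sharper bounds of Wan and Zhang, and a bound independent of the number of equations.

## 1. Introduction

Let $q$ be a power of a prime $p$, let $k=\overline{\mathbb F}_q$, and let $\ell\ne p$ be a prime. We write $H^i_c(V)=H^i_c(V_k,\overline{\mathbb Q}_\ell)$ and set $\dim\emptyset=-1$. Frobenius means geometric Frobenius. For a list $d=(d_1,\dots,d_r)$ of positive integers and $j\ge0$, put

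$$\mu_j(N;d)=j+\max\left(0,\left\lceil\frac{N-j-\sum_\nu d_\nu}{\max_\nu d_\nu}\right\rceil\right)=j+\mu_0(N-j;d).$$

This is nondecreasing in $j$.

Let $Y\subset\mathbb P^n$ be defined by homogeneous polynomials $f_1,\dots,f_r\in\mathbb F_q[x_0,\dots,x_n]$ of positive degrees $d_1,\dots,d_r$, where $n,r\ge1$. Put $U=\mathbb P^n\setminus Y$ and $H^i_{\rm prim}(Y)=\operatorname{coker}(H^i(\mathbb P^n)\to H^i(Y))$.

**Theorem 1** (Esnault–Wan [EW, Theorem 1.3]). *The Frobenius eigenvalues on*

1. *$H^{\dim Y+j}_{\rm prim}(Y)$, for $0\le j\le\dim Y$,*
2. *$H_c^{\dim Y+1+j}(U)$, for $0\le j\le \dim Y+1$,*

*are divisible by $q^{\mu_j(n+1;d)}$ as algebraic integers.*

### Previous proofs

The theorem of Ax and Katz [Ax, K1] controls numbers of points. The difficulty in Theorem 1 is that eigenvalues in different cohomological degrees may cancel in the trace formula.

The proof in [EW] has two layers.

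- The case $j=0$ is the theorem of Esnault and Katz [EK], which extends [Es]. It is proved by induction, using the weak Lefschetz theorem for generic hyperplane sections of open varieties [K2, 3.4.1 and A.5].
- The case $j>0$ is a second induction. It uses Artin vanishing on singular affine varieties and Deligne's Gysin isomorphism for a generic hyperplane [Es, Theorem 2.1]. The latter rests on relative purity and the generic base change theorem.

Wan and Zhang [WZ2], and Rai and Shuddhodan [RS], proved the affine analogue asked for in [EW]. Wan and Zhang also obtained sharper bounds. Both papers start from [EK] and prove a further Lefschetz theorem. For rigid cohomology there is a proof by Dwork theory [WZ1], which does not give the $\ell$-adic statement.

### What is new

We prove a statement that does not involve the degrees: up to a power of $q$, each eigenvalue can be moved to a variety on which it cannot cancel.

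Our hyperplanes will be defined over finite extensions of $\mathbb F_q$, so we use the following convention. For a subvariety $V\subset\mathbb P^n_k$, say that $\alpha\in\overline{\mathbb Q}_\ell$ **occurs** in $H^i_c(V)$ if, for some $s\ge1$, the subvariety $V$ is defined over $\mathbb F_{q^s}$ and $\alpha^s$ is an eigenvalue of the $q^s$-Frobenius on $H^i_c(V)$. The same then holds for every multiple of $s$.

For nonempty $J\subset\{1,\dots,r\}$, let $D_J\subset\mathbb P^n$ be the affine open set $\prod_{\nu\in J}f_\nu\neq0$.

**Theorem 2.** *Let $\alpha$ occur in $H^i_c(U)$, where $i\le2\dim Y+2$, and put $j=\max(0,i-\dim Y-1)$. Then there are a nonempty $J$ and a linear subspace $\Lambda\subset\mathbb P^n_k$ of codimension $c\ge j$ such that $\alpha/q^c$ occurs in $H^b_c(D_J\cap\Lambda)$ for $b=n-c$ and for no other $b$.*

One point count then gives Theorem 1, for $j=0$ and $j>0$ together.

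The main simplification is in §3. One elementary argument there replaces both theorems on generic hyperplanes cited above. It uses only direct images with compact support, so base change is automatic. No perverse sheaves, cohomology with supports in a hyperplane, purity theorem or generic base change theorem appear. The whole proof is §§3–4. Section 5 contains consequences that are not needed for Theorem 1.

Several ideas are borrowed. Cutting by hyperplanes comes from [Es]. The cover by the $D_J$ and the inclusion–exclusion count come from [EK], which credits the count to Ax and del Angel. The statements of Lemmas 3 and 4 are known: the first follows from the perversity of the Fourier transform [KL], and the second is proved in [EW] from Deligne's Gysin isomorphism. Our contribution there is the direct proofs. The link between additive characters and hyperplane sections is classical [Br]. A result in the spirit of Theorem 2, for rigid cohomology, is called "visibility" in [WZ1].

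## 2. Standard facts

We use the basic formalism of compactly supported cohomology [Mi, SGA4½]: constructibility and base change for $R\pi_!$, the projection formula, the Leray, excision and Mayer–Vietoris sequences, and the trace formula. We also use the following facts.

**(A) Smooth affine varieties.** If $V$ is smooth and affine of pure dimension $m$, then $H^b_c(V)=0$ for $b<m$. This is the affine Lefschetz theorem combined with Poincaré duality [Mi, VI.7 and VI.11].

**(B) Ax–Katz** ([K1]; see [Wa] for an elementary proof). Let $g_1,\dots,g_r$ be polynomials in $N$ variables over a finite field $\mathbb F_Q$, possibly zero, with $\deg g_\nu\le d_\nu$. Then their number of common zeros in $\mathbb F_Q^N$ is divisible by $Q^{\mu_0(N;d)}$.

**(C) Fatou's lemma.** Let $\gamma_1,\dots,\gamma_h\in\overline{\mathbb Q}_\ell^\times$ be distinct, and let $m_1,\dots,m_h$ be integers with $m_1\ne0$. If $\sum_v m_v\gamma_v^u\in\mathbb Z$ for all $u\ge1$, then $\gamma_1$ is an algebraic integer.

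Indeed, put $P(T)=T\prod_{v>1}(T-\gamma_v)$. For every $u\ge0$, the number $m_1P(\gamma_1)\gamma_1^u=\sum_v m_vP(\gamma_v)\gamma_v^u$ lies in the $\mathbb Z$-span of the coefficients of $P$. So $\mathbb Z[\gamma_1]$ is a finitely generated abelian group.

**(D) The affine line.** Fix a nontrivial character of $\mathbb F_p$. For a function $g$, let $\mathcal L(g)$ be the rank one Artin–Schreier sheaf attached to this character and the cover $t^p-t=g$. Then $\mathcal L(0)$ is constant and $\mathcal L(g+g')=\mathcal L(g)\otimes\mathcal L(g')$. Over any algebraically closed field containing $k$:

- **(D1)** $H^*_c(\mathbb A^1,\mathcal L(ax))=0$ if $a\ne0$.
- **(D2)** For a constructible sheaf $\mathcal F$ on $\mathbb A^1$, we have $H^2_c(\mathbb A^1,\mathcal F\otimes\mathcal L(ax))=0$ for all but finitely many $a$.

For (D1), the cover $t^p-t=ax$ is again an affine line, so all its cohomology comes from the base.

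For (D2), choose a dense open set $W$ on which $\mathcal F$ is lisse. Up to twist, $H^2_c$ is the space of $\pi_1(W)$-coinvariants. It is therefore nonzero only if $\mathcal L(-ax)|_W$ is a quotient of $\mathcal F|_W$. These rank one sheaves are pairwise nonisomorphic, because the covers above are irreducible for $a\neq0$. So only finitely many are quotients of $\mathcal F|_W$.

## 3. Two lemmas

A property holds for **almost all** $a\in k^N$ if, for all but finitely many $a_N$, it holds for almost all $(a_1,\dots,a_{N-1})$. For $N=0$ this just means that it holds. Any nonempty Zariski open condition holds for almost all $a$. Finitely many properties that each hold for almost all $a$ hold simultaneously for almost all $a$, and hence for some $a$.

A sheaf is *supported in dimension $\le m$* if it vanishes outside a closed set whose irreducible components have dimension $\le m$. For $m<0$ this means that the sheaf is zero.

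**Lemma 3.** *Let $\mathcal F$ be a constructible sheaf on $\mathbb A^N_k$ supported in dimension $\le m$. For almost all $a\in k^N$,*

$$H^i_c(\mathbb A^N,\mathcal F\otimes\mathcal L(a_1x_1+\dots+a_Nx_N))=0\qquad\text{for all } i>m.$$

*Proof.* We use induction on $N$; the case $N=0$ is clear. Let $\pi:\mathbb A^N\to\mathbb A^{N-1}$ forget $x_N$, and put

$$\mathcal G^v=R^v\pi_!(\mathcal F\otimes\mathcal L(a_Nx_N)).$$

This vanishes unless $v\in\{0,1,2\}$. We claim that, for all but finitely many $a_N$, each $\mathcal G^v$ is supported in dimension $\le m-v$.

Let $Z$ be the closure of the support of $\mathcal F$. Let $B\subset\mathbb A^{N-1}$ be the set of points whose whole fibre lies in $Z$. It is closed because $\pi$ is open. Its components have dimension $\le m-1$ because $B\times\mathbb A^1\subset Z$.

- $\mathcal G^0$ vanishes outside $\overline{\pi(Z)}$.
- $\mathcal G^1$ and $\mathcal G^2$ vanish outside $B$, since the fibres of $Z$ are finite there.
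- For all but finitely many $a_N$, (D2) shows that $\mathcal G^2$ vanishes at the finitely many generic points of $B$. Being constructible, it then vanishes on a dense open subset of $B$.

This proves the claim. Fix such an $a_N$. By induction, for almost all $(a_1,\dots,a_{N-1})$,

$$H^u_c(\mathbb A^{N-1},\mathcal G^v\otimes\mathcal L(a_1x_1+\dots+a_{N-1}x_{N-1}))=0\qquad\text{whenever }u+v>m.$$

By the projection formula, these groups are the $E_2^{u,v}$ terms of the Leray spectral sequence for the cohomology in the lemma. ∎

**Lemma 4.** *Let $Z\subset\mathbb P^n_k$ be closed, with complement $W$. There is a hyperplane $\Pi$, containing no irreducible component of $Z$, with the following property. If $\alpha$ occurs in $H^i_c(W)$ and $i>\dim Z+1$, then $\alpha/q$ occurs in $H^{i-2}_c(W\cap\Pi)$.*

*Proof.* Let $C\subset\mathbb A^{n+1}$ be the cone over $Z$, including the origin, so $\dim C=\dim Z+1$. By Lemma 3 we can choose a nonzero linear form $\lambda$ that does not vanish identically on any component of $Z$ and satisfies

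$$H^i_c(C,\mathcal L(\lambda))=0\qquad\text{for }i>\dim Z+1.$$

Put $\Pi=\{\lambda=0\}$. All the maps below commute with Frobenius over a finite field of definition of $Z$ and $\lambda$.

Let $T=\{(w,x)\in W\times\mathbb A^{n+1}:x\in w\}$ be the tautological line bundle over $W$. Its zero section is $W$, and the complement of the zero section is $\mathbb A^{n+1}\setminus C$. The function $\lambda(x)$ on $T$ vanishes on the zero section. Excision gives an exact sequence

$$H^i_c(T,\mathcal L(\lambda))\longrightarrow H^i_c(W)\longrightarrow H^{i+1}_c(\mathbb A^{n+1}\setminus C,\mathcal L(\lambda)).$$

*The right term.* By (D1), $H^*_c(\mathbb A^{n+1},\mathcal L(\lambda))=0$. So the right term is isomorphic to $H^i_c(C,\mathcal L(\lambda))$, which is zero for $i>\dim Z+1$.

*The left term.* On the fibre of $T$ over $w$, the function $\lambda$ is linear, and it is zero exactly when $w\in\Pi$. By (D1) and base change, the part of $T$ over $W\setminus\Pi$ contributes nothing. Over $W\cap\Pi$ we have a line bundle with constant coefficients. So the left term is $H^{i-2}_c(W\cap\Pi)(-1)$.

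Hence $H^{i-2}_c(W\cap\Pi)(-1)$ surjects onto $H^i_c(W)$ for $i>\dim Z+1$. ∎

## 4. Proofs of the theorems

### Proof of Theorem 2

*Step 1: cut $j$ times.* For $t=0,\dots,j$ we find a linear subspace $\Lambda$ of codimension $t$ such that

$$\dim(Y\cap\Lambda)\le\dim Y-t\qquad\text{and}\qquad \alpha/q^t\text{ occurs in }H^{i-2t}_c(U\cap\Lambda).$$

For $t=0$ take $\Lambda=\mathbb P^n$. If $t<j$, then $i-2t>(\dim Y-t)+1$. Also $\dim Y-t\ge0$, because $j\le\dim Y+1$. So Lemma 4, applied to $Y\cap\Lambda\subset\Lambda$, takes us from $t$ to $t+1$.

*Step 2: pass to an affine open set.* The sets $D_{\{\nu\}}$ cover $U$. The Mayer–Vietoris spectral sequence is

$$E_1^{-a,b}=\bigoplus_{|J|=a+1}H^b_c(D_J\cap\Lambda)\ \Longrightarrow\ H^{b-a}_c(U\cap\Lambda).$$

So $\alpha/q^j$ occurs in $H_c^{i-2j+|J|-1}(D_J\cap\Lambda)$ for some nonempty $J$. Fix this $J$.

*Step 3: cut for as long as possible.* Write $c$ for the current codimension of $\Lambda$, initially $j$. Suppose that $\alpha/q^c$ occurs in $H^b_c(D_J\cap\Lambda)$ for some $b>\dim\Lambda$. Then $D_J\cap\Lambda$ is nonempty, so its complement in $\Lambda$ has dimension $\le\dim\Lambda-1$. Lemma 4 gives a hyperplane $\Pi\subset\Lambda$ such that $\alpha/q^{c+1}$ occurs in $H^{b-2}_c(D_J\cap\Pi)$ for every such $b$. Replace $\Lambda$ by $\Pi$ and repeat.

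The process stops, since $\dim\Lambda$ drops each time. At that point $\alpha/q^c$ occurs in $H^*_c(D_J\cap\Lambda)$, but in no degree above $\dim\Lambda=n-c$. Since $D_J\cap\Lambda$ is smooth and affine, (A) shows that it occurs in no degree below $n-c$. ∎

### Proof of Theorem 1

By excision, $H^i_{\rm prim}(Y)$ injects into $H^{i+1}_c(U)$. So it suffices to prove part 2.

Let $\alpha$ be an eigenvalue on $H_c^{\dim Y+1+j}(U)$. Take $J,\Lambda,c$ from Theorem 2, and put

$$V=D_J\cap\Lambda,\qquad d_J=(d_\nu)_{\nu\in J},\qquad \mu=\mu_0(n+1-c;d_J).$$

Choose $s$ such that $\Lambda$ is defined over $\mathbb F_{q^s}$ and $\beta=(\alpha/q^c)^s$ is an eigenvalue of the $q^s$-Frobenius on $H^{n-c}_c(V)$.

Let $Q=q^{su}$ with $u\ge1$, and identify the cone over $\Lambda$ with $\mathbb A^{n+1-c}$. By inclusion–exclusion,

$$(Q-1)\,\#V(\mathbb F_Q)=\sum_{I\subset J}(-1)^{|I|}\,\#\{x\in\mathbb F_Q^{\,n+1-c}: f_\nu(x)=0\text{ for all }\nu\in I\}.$$

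Each term is divisible by $Q^\mu$, by (B) with $g_\nu=0$ for $\nu\in J\setminus I$. Hence $Q^\mu$ divides $\#V(\mathbb F_Q)$.

By the trace formula, $\#V(\mathbb F_Q)=\sum_\gamma m_\gamma\gamma^u$. Here $\gamma$ runs over the distinct eigenvalues of the $q^s$-Frobenius, and $m_\gamma$ is the alternating sum of the multiplicities of $\gamma$. We have $m_\beta\ne0$, because $\beta$ is an eigenvalue in exactly one degree. By (C), applied to the numbers $\gamma/q^{s\mu}$, the number $\beta/q^{s\mu}=(\alpha/q^{c+\mu})^s$ is an algebraic integer. Thus

$$\alpha\ \text{ is divisible by }\ q^{c+\mu}=q^{\mu_c(n+1;d_J)}.\tag{1}$$

Finally, $\mu_c(n+1;d_J)\ge\mu_c(n+1;d)\ge\mu_j(n+1;d)$, since $c\ge j$. ∎

## 5. Further consequences

### The affine case

Now let $Y\subset\mathbb A^n$ be defined by arbitrary polynomials of positive degrees $d_1,\dots,d_r$, and put $U=\mathbb A^n\setminus Y$.

Lemma 4 holds with $\mathbb A^n=\{x_0\ne0\}\subset\mathbb P^n$ in place of $\mathbb P^n$. For $n=0$ it is vacuous. For $n\ge1$, make three changes in its proof:

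- Replace $\mathbb A^{n+1}$ by its open subset $\Omega=\{x_0\ne0\}$.
- Let $C\cong\mathbb G_m\times Z$ be the cone over $Z$ in $\Omega$. Apply Lemma 3 to the constant sheaf on $C$, extended by zero.
- Require the coefficient of $x_n$ in $\lambda$ to be nonzero, so that $H^*_c(\Omega,\mathcal L(\lambda))=0$ by (D1).

Section 4 now applies with affine subspaces $\Lambda$. Points are counted on $\Lambda\cong\mathbb A^{n-c}$ itself, so (1) holds with $n$ in place of $n+1$. Also $H^i_c(Y)$ injects into $H^{i+1}_c(U)$ for $i<2n$.

Thus Theorem 1 holds for $H^{\dim Y+j}_c(Y)$ and $H_c^{\dim Y+1+j}(U)$, with exponent $\mu_j(n;d)$. This recovers the answer in [WZ2, RS] to the affine question of [EW] over finite fields.

### Sharper bounds

Put $N=n+1$ in the projective case and $N=n$ in the affine case. Order the degrees so that $d_1\ge\dots\ge d_r$, and set $d_\nu=0$ for $\nu>r$. For $i\le2\dim Y+2$, define

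$$j=\max(0,i-\dim Y-1),\qquad e=n+1+j-i,$$

$$M=N-j-(d_1+\dots+d_e),\qquad \rho=\#\{\nu>e:d_\nu=d_1\}.$$

In the range of Theorem 1, $e$ is the codimension of $Y$.

**Corollary 5.** *The Frobenius eigenvalues on $H^i_c(U)$ are divisible by $q^{j+\kappa}$ as algebraic integers, where*

$$\kappa=\max\left(0,\ \left\lceil\frac{M-\rho}{d_1}\right\rceil,\ \left\lceil\frac{M}{d_1+1}\right\rceil\right).$$

The first two terms give the Frobenius bounds of [WZ2, §2], both before and beyond the middle dimension. The third term appears to be new. It does not deteriorate as the number of equations grows. For example, if $\rho\ge M>0$, it is the only positive term.

*Proof.* In Step 3 of the proof of Theorem 2, let $b$ be the largest degree in which $\alpha/q^c$ occurs. The quantity $b+2c$ never decreases. It starts at $i+|J|-1$ or more, and ends at $n+c$. So $c\ge j+|J|-e$. Since also $c\ge j$, we get

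$$c\ge j+t,\qquad\text{where } t=\max(0,|J|-e).$$

By (1), whose proof applies to every $\alpha$ in Theorem 2, $\alpha$ is divisible by $q^{j+w}$, where $w=\mu_{j+t}(N;d_J)-j$. Clearly $w\ge t\ge0$. Since $|J|\le e+t$,

$$d_1w\ \ge\ d_1t+N-j-t-\sum_{\nu=1}^{e+t}d_\nu\ =\ M-\sum_{\nu=e+1}^{e+t}(d_\nu+1-d_1).$$

Each summand in the last sum is $1$ if $d_\nu=d_1$, and is $\le0$ otherwise. So that sum is at most $\min(\rho,t)$. This gives $d_1w\ge M-\rho$ and $d_1w\ge M-t\ge M-w$. As $w$ is an integer, $w\ge\kappa$. ∎
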